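# Sharp ham sandwich theorems for finite subgroups of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon's $G$-ham sandwich theorem balances $n$ complex measures on $\mathbb R^{2n}$, or $n$ quaternionic measures on $\mathbb R^{4n}$, by the Voronoi partition of a finite group $G$ of unit scalars. We allow the same partition in arbitrary position and study the least dimension that suffices. For cyclic groups of order at least 3 and complex measures, it is $n+1$. For subgroups of $S^3$ containing $Q_8$, it is at most $n+4$, with equality for all $n\ge13$. For the remaining noncyclic groups, it lies between $(1+c_G)n$ and $2n+2$, where $c_G>0$. The main tools are a Borsuk–Ulam theorem for $Q_8$, in which the Hopf invariant replaces the degree, and a method for turning equivariant maps into measures.

## 1. Introduction

Let $\mathbb F$ be $\mathbb C$ or $\mathbb H$, with real dimension $k$ and real inner product $\langle\cdot,\cdot\rangle$. Let $G$ be a finite group of unit scalars that spans $\mathbb F$ over $\mathbb R$. Thus $G$ is either $C_m\subset S^1$ with $m\ge3$, or a noncyclic subgroup of $S^3$. A group that does not span can be treated inside its span by splitting the measures into components. For $\{\pm1\}$ this gives the classical ham sandwich theorem.

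A *mass distribution* on $\mathbb R^d$ is an $\mathbb F$-valued Borel measure of finite variation and nonzero total mass that vanishes on all Borel subsets of hyperplanes. The Voronoi cones of $G$ are
$$R_g=\{v\in\mathbb F:\langle v,g\rangle\ge\langle v,h\rangle\text{ for all }h\in G\}.$$
For $a\in\mathbb F^d$, $x\in\mathbb R^d$ and $v\in\mathbb F$, put
$$a\cdot x=\sum_l a_lx_l,\qquad F_a(v)=\sum_l\langle a_l,v\rangle a_l,\qquad X_d=\{a\in\mathbb F^d:F_a=I\}.$$
Then $X_d$ is the Stiefel manifold $V_k(\mathbb R^d)$. A *regular $G$-partition* of $\mathbb R^d$ consists of the cells
$$P_g(a,b)=\{x:a\cdot x+b\in R_{g^{-1}}\},\qquad g\in G,$$
where $a\in X_d$ and $b\in\mathbb F$. Since conjugation carries $R_{g^{-1}}$ to $R_g$, these are exactly the congruent copies of the partition $\{R_g\times\mathbb R^{d-k}\}$. The *axis* of the partition is the flat $a\cdot x+b=0$.

Given mass distributions $\mu_1,\dots,\mu_n$ and automorphisms $\varphi_1,\dots,\varphi_n$ of $G$, the partition *balances* them if
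$$\sum_{g\in G}\varphi_i(g)^{-1}\mu_i(P_g)=0\qquad(1\le i\le n).\tag{1}$$
Let $D(G,n)$ be the least $d$ for which a balancing regular partition always exists. Pushing measures forward by an orthogonal projection shows that one then exists in every higher dimension.

### Previous results

Simon [S1, Theorem 1] proved that $D(G,n)\le kn$, using only partitions whose axis is an $\mathbb F$-hyperplane. Lemma 6 below shows that his count is optimal within that subfamily. His later paper [S2] treats other Fourier coefficients and several fans, still with complex or quaternionic axes.

More is known about fans for positive real measures. Vrećica and Živaljević showed that $n$ measures on $\mathbb R^{n+1}$ can be trisected by a regular 3-fan (see [S1, §4.1]). They can also be bisected by each of two orthogonal hyperplanes (see [M]). These are special cases of (1) for $C_3$ and $C_4$. Makeev and Schnider used $V_2(\mathbb R^d)$ to obtain equipartitions by fans with unrestricted angles [Sc]. I know of no earlier improvement of $D(G,n)\le kn$ itself.

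### New results

**Theorem 1.** *Let $n\ge1$.*

*(a) If $G=C_m\subset S^1$ and $m\ge3$, then $D(G,n)=n+1$.*

*(b) If $G\subset S^3$ contains a quaternion group $Q_8$, then $n+3\le D(G,n)\le n+4$. Moreover,*
$$D(G,n)=n+4\qquad\text{for all }n\ge13.$$

*(c) If $G\subset S^3$ is binary dihedral of order $4m$ with $m\ge3$ odd, then there is $c_G>0$ such that*
$$(1+c_G)n\le D(G,n)\le2n+2.$$

These cases cover all the groups under consideration. Case (b) includes the binary tetrahedral, octahedral and icosahedral groups. For these groups Simon balances $N$ measures on $\mathbb H^N$. We balance $4N-4$, which is optimal for $N\ge4$.

Part (a) has a short proof in the spirit of the earlier work on fans. The main contributions are (b) and (c). I do not determine the exact value in (b) for $2\le n\le12$, or the growth rate in (c).

The upper bound in (b) comes from an analogue of Borsuk's theorem that odd maps have odd degree. Let unit quaternions act on $V=\mathbb H$ by left multiplication and on $A=\operatorname{Im}\mathbb H$ by conjugation.

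**Theorem 2.** *For $n\ge0$, every $Q_8$-equivariant map*
$$S^{4n+15}=S(V^{n+4})\longrightarrow S(V^n\oplus A^3)=S^{4n+8}$$
*has odd Hopf invariant, meaning that $Sq^8$ is nonzero in its mapping cone. In particular, it is not null-homotopic.*

There are also consequences for real measures.

**Corollary 3.** *Consider $n$ real-valued mass distributions on $\mathbb R^d$.*

*(i) If $p$ is an odd prime and $d\ge n(p-1)/2+1$, a regular $p$-fan equipartitions all of them. This dimension is optimal.*

*(ii) If $Q_8\subset G\subset S^3$ and $d\ge n|G|/8+4$, some regular $G$-partition satisfies $\mu_i(P_g)=\mu_i(P_{-g})$ for all $i$ and $g$.*

The corresponding dimensions in [S1] are $n(p-1)$ and $n|G|/2$.

All maps between spaces below are continuous unless defined only almost everywhere. Null-homotopies are not required to be equivariant.

## 2. Test maps and the complex case

Define $\psi(v)=g$ for $v$ in the interior of $R_g$. Then $\psi(gvh)=g\psi(v)h$ for $g,h\in G$, and the left side of (1) is
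$$T_i(a,b)=\int\varphi_i(\psi(a\cdot x+b))\,d\mu_i(x).$$
Let $W=\mathbb F^n$, with $g$ acting on the $i$th coordinate by left multiplication by $\varphi_i(g)$. The map $T=(T_i)$ satisfies $T(ga,gb)=g\,T(a,b)$.

**Lemma 4.** *If no regular partition balances the measures, then $T(\cdot,0):X_d\to W\setminus0$ is a null-homotopic $G$-map.*

*Proof.* As in [S1], move the axis to infinity. The point $1$ is interior to $R_1$. By dominated convergence, $T(a,t)$ extends continuously to $X_d\times[0,\infty]$, with constant value $(\mu_i(\mathbb R^d))_i\ne0$ at $t=\infty$. ∎

Let $U$ be the space of traceless symmetric real-linear operators on $\mathbb F$. Unit scalars act on $U$ by conjugation with their left multiplication operators. Let $Q(a)\in U$ be the traceless part of $F_a$. The map $Q$ is quadratic and equivariant. Since $\operatorname{tr}F_a=|a|^2$,
$$X_d=\{a:|a|^2=k,\ Q(a)=0\}.$$

For $\mathbb F=\mathbb C$, the elements of $U$ are the operators $v\mapsto c\bar v$, and $g$ acts by $c\mapsto g^2c$. For $\mathbb F=\mathbb H$, they are the operators
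$$v\mapsto p_1v\mathbf i+p_2v\mathbf j+p_3v\mathbf k,\qquad p_1,p_2,p_3\in A.$$
Hence $U\cong A^3$ in that case.

**Lemma 5.** *Let $\Gamma\subset G$ be a subgroup and $W$ an orthogonal representation of $\Gamma$. If there is a null-homotopic $\Gamma$-map $X_d\to W\setminus0$, then there is a null-homotopic $\Gamma$-map $S(\mathbb F^d)\to S(W\oplus U)$.*

*Proof.* Let $T_t:X_d\to W\setminus0$, $0\le t\le1$, be a homotopy with $T_0$ equivariant and $T_1\equiv w$. By Tietze's theorem and averaging, extend $T_0$ to a $\Gamma$-map $\widetilde T_0$ from the sphere $|a|^2=k$ to $W$. By Tietze's theorem again, extend $T_t$ to a $W$-valued homotopy $\widetilde T_t$ from $\widetilde T_0$ to the constant $w$.

The maps $(\widetilde T_t,Q)$ have no zeros. The last of them, $(w,Q)$, deforms linearly to $(w,0)$ without zeros. Normalizing gives the result. ∎

Let $\xi$ be a standard Gaussian vector in $\mathbb F$, and put
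$$\Psi(v)=\mathbb E\,\psi(v+\xi).$$
Write $\gamma_x$ for the standard Gaussian measure on $\mathbb R^d$ centered at $x$. For $a\in X_d$,
$$\int\psi(a\cdot y+b)\,d\gamma_x(y)=\Psi(a\cdot x+b).\tag{2}$$
All our counterexamples to (1) use identity automorphisms.

**Lemma 6.** *We have $\Psi(v)=0$ if and only if $v=0$. Thus a regular partition balances $\gamma_x$ exactly when its axis contains $x$. Consequently $D(G,n)\ge n+k-1$.*

*Proof.* Both $\Psi(0)$ and $\sum_g g$ are fixed by $G$, so they vanish. Since $G$ spans $\mathbb F$, it follows that $\max_g\langle w,g\rangle>0$ for every $w\ne0$. Hence no cone $R_g$ contains both $w$ and $-w$.

The definition of the cones gives $\langle\psi(y+v)-\psi(y),v\rangle\ge0$, with strict inequality when $\psi(y+v)\ne\psi(y)$. If $v\ne0$, the inequality is therefore strict for almost every $y$ near $-v/2$. Taking expectations gives $\langle\Psi(v),v\rangle>0$.

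The lower bound is trivial for $n=1$. For $n\ge2$, take Gaussians centered at $n$ affinely independent points of $\mathbb R^{n+k-2}$. An axis has dimension $n-2$ and cannot contain all these points. ∎

**Proof of Theorem 1(a).** Lemma 6 gives the lower bound. For the upper bound, write $\varphi_i(g)=g^{r_i}$ with $r_i>0$ coprime to $m$. The normalization of
$$z\mapsto(z_1^{r_1},\dots,z_n^{r_n},z_{n+1}^2)$$
is a $C_m$-map $S(\mathbb C^{n+1})\to S(W\oplus U)$ of degree $2r_1\cdots r_n\not\equiv0\pmod m$.

The action on the source is free, and both actions preserve orientation. Therefore all such equivariant maps have congruent degrees modulo $m$ [tD, §II.4]. None is null-homotopic, and Lemmas 4 and 5 finish the proof. ∎

## 3. Proof of Theorem 2

We study how far a stable cohomotopy Euler class can be divided by the Euler class of $V$. This is the viewpoint of equivariant Mahowald invariants; compare [HLSX].

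We use the following classical facts.

* The groups $\pi_1^s$ and $\pi_2^s$ have order 2, with generators $\eta$ and $\eta^2$. The group $\pi_3^s\cong\mathbb Z/24$ is generated by the $J$-image $\nu$ of a generator of $\pi_3(SO)$, and $\eta^3=12\nu$ [T].
* We have $H^*(Q_8;\mathbb F_2)=\mathbb F_2[x,y,e]/(x^2+xy+y^2,\ x^2y+xy^2)$, where $x,y$ have degree 1 and $e=w_4(V)$ [AM, Chapter IV].

In this section cohomology has coefficients in $\mathbb F_2$. We write $\pi^0(Y)=[Y,S^0]$ for stable cohomotopy. For a connected space $M$, the map $\deg:\pi^0(M_+)\to\mathbb Z$ is restriction to a point.

### Thom spectra

Put $K=S^3$ and $U=A^3$. Let $\Gamma$ be $K$ or a finite subgroup of $K$, and let $M=\Gamma\backslash K$. For $j\in\mathbb Z$, consider the Thom spectrum
$$Y_j=B\Gamma^{\,jV-U}.$$
Its bottom cell and its Thom class $u_j$ have dimension $4j-9$.

Smash the cofibration $K_+\to S^0\to S^V$ with $S^{jV-U}$ and take homotopy orbits. The shear $(q,v)\mapsto(q,q^{-1}v)$ trivializes every representation of $K$ over $M$. We obtain cofibration sequences, natural in $\Gamma$,
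$$\Sigma^{4j-9}M_+\longrightarrow Y_j\xrightarrow{\ \theta\ }Y_{j+1}\longrightarrow\Sigma^{4j-8}M_+,\tag{3}$$
with $\theta^*u_{j+1}=eu_j$. For $j=2$, denote the last map by $\partial:Y_3\to M_+$.

A based $\Gamma$-map $S^{(n+j)V}\to S^{nV\oplus U}$ induces a map $Y_j\to B\Gamma_+\to S^0$, and hence a class in $\pi^0(Y_j)$. In particular, the inclusion $S^0\to S^{nV\oplus U}$ gives the Euler class $\chi_n\in\pi^0(Y_{-n})$. The class of any such map taking $0$ to $0$ restricts to $\chi_n$.

Let $h:S^V\to S^A$ be the one-point compactification of $v\mapsto v\mathbf i\bar v$. It is $K$-equivariant, and its underlying stable class is $\eta$. The map $h\wedge h\wedge h$ defines a class
$$\omega\in\pi^0(Y_3)$$
that restricts to $\chi_n$ for every $n\ge0$. Write $\beta:\pi^0(Y_3)\to\pi_3^s$ for restriction to the bottom cell. Then
$$\beta(\omega)=\eta^3=12\nu.\tag{4}$$

**Lemma 7.** *Let $y\in\pi^0(M_+)$, and write its pullback to $\pi^0(K_+)=\mathbb Z\oplus\pi_3^s$ as $(\deg y,y')$. Then*
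$$\beta(y\partial)=\pm4(\deg y)\nu\pm y'.$$
*If $\Gamma=Q_8$, then $y'\in8\pi_3^s$.*

*Proof.* By naturality, it suffices to prove the formula for the trivial group. In that case $\partial$ is a map $S^3\to K_+\simeq S^0\vee S^3$. Its second component has degree $\pm1$. By the description of the shear, its first component is, up to sign, the $J$-image of the class in $\pi_3(SO)$ of the virtual representation $2V-3A$ of $K$.

The representation $V$ gives a generator of $\pi_3(SO)$. The representation $\mathbb R\oplus A$ is the pointwise product of left multiplication by $q$ and right multiplication by $\bar q$. These two representations are isomorphic, so $A$ gives twice that generator. Thus $2V-3A$ gives $-4$ times the generator, which proves the formula.

Now let $\Gamma=Q_8$, and give the closed orientable 3-manifold $M$ a cell structure with one top cell. Let $\mathcal F^s\subset\pi^0(M_+)$ consist of the classes vanishing on the $(s-1)$-skeleton. In the multiplicative Atiyah–Hirzebruch spectral sequence no differential leaves column zero, because a point splits off. Hence there are injections
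$$\mathcal F^1/\mathcal F^2\hookrightarrow H^1(M)\,\eta,\qquad \mathcal F^2/\mathcal F^3\hookrightarrow H^2(M)\,\eta^2.$$

For $\alpha\in H^1(M)$, put $t_\alpha=\operatorname{tr}_\alpha(1)-2\in\mathcal F^1$, where $\operatorname{tr}_\alpha$ is the transfer of the associated double cover. For the connected double cover of a circle this class is $\eta$. Thus $t_\alpha$ has leading term $\alpha\eta$, and $t_\alpha t_{\alpha'}$ has leading term $\alpha\alpha'\eta^2$. The products $\alpha\alpha'$ span $H^2(M)=H^2(Q_8)$. Therefore the classes $t_\alpha$ and $t_\alpha t_{\alpha'}$ generate $\mathcal F^1$ modulo $\mathcal F^3$.

All these classes pull back to zero on $K$, where the double covers become trivial. A class in $\mathcal F^3$ factors through the collapse $M\to S^3$, and the composite $K\to M\to S^3$ has degree $\pm8$. Since $y-\deg y\in\mathcal F^1$, we obtain $y'\in8\pi_3^s$. ∎

### The Hopf invariant

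Let $Y$ be a spectrum with cells only in positive dimensions, and let $x:Y\to S^0$ have cone $C_x$. A unique class $\iota\in H^0(C_x)$ restricts to the generator on $S^0$. Define
$$\operatorname{Hopf}(x)=Sq^8\iota\in H^8(C_x)\cong H^7(Y).$$
This is natural in $Y$ and additive in $x$. Indeed, $x$ lifts uniquely to the fiber of $S^0\to H\mathbb F_2$, and $\operatorname{Hopf}(x)$ is the pullback of a fixed cohomology class of that fiber.

**Lemma 8.** *For $\Gamma=Q_8$ and $y\in\pi^0(M_+)$,*
$$\operatorname{Hopf}(\omega)=0,\qquad \operatorname{Hopf}(y\partial)=(\deg y)\,eu_3.$$

*Proof.* The class $\omega$ factors as
$$Y_3=B\Gamma^{\,3(V-A)}\longrightarrow B\Gamma^{\,V-A}\longrightarrow S^0,$$
where the first map is induced by $h\wedge h\wedge1$. In cohomology, the first map is $H^*(B\Gamma)$-linear. It kills the Thom class, which has degree $1<3$, so it is zero. The middle spectrum has cells only in positive dimensions, so naturality gives $\operatorname{Hopf}(\omega)=0$.

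By (3), the cone of $\partial$ is $\Sigma Y_2$. The map $y$ induces a map of cones $\Sigma Y_2\to C_{y\partial}$ over $\Sigma Y_3$, under which $\iota$ pulls back to $(\deg y)\Sigma u_2$. Hence
$$\theta^*\operatorname{Hopf}(y\partial)=(\deg y)\,Sq^8u_2=(\deg y)\,w_8(2V-3A)\,u_2.$$
Both $V$ and $A$ come from the 3-connected space $BK$, so $w(V)=1+e$ and $w(A)=1$. The right side is therefore $(\deg y)e^2u_2$. Since $\theta^*u_3=eu_2$ and $e$ is not a zero divisor, the second formula follows. ∎

**Proof of Theorem 2.** Take $\Gamma=Q_8$. Extend the given map radially to a based map $S^{(n+4)V}\to S^{nV\oplus U}$, and let $f\in\pi^0(Y_4)$ be its class. Both $f\theta$ and $\omega$ restrict to $\chi_n$ on $Y_{-n}$.

For $j\le1$, the spectrum $\Sigma^{4j-8}M_+$ has cells only in negative dimensions. By (3), the restriction $\pi^0(Y_{j+1})\to\pi^0(Y_j)$ is then injective. Thus $f\theta-\omega$ already vanishes on $Y_2$, and
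$$f\theta=\omega+y\partial\qquad\text{for some }y\in\pi^0(M_+).$$

Since $Y_4$ is 6-connected, $\beta(f\theta)=0$. Equation (4) and Lemma 7 give $12\pm4\deg y\equiv0\pmod8$, so $\deg y$ is odd. Lemma 8 now gives
$$\theta^*\operatorname{Hopf}(f)=eu_3\ne0.$$
Hence $\operatorname{Hopf}(f)=u_4$, the only nonzero element of $H^7(Y_4)$. Restricting to the bottom cell of $Y_4$ shows that the original map has odd Hopf invariant. ∎

## 4. The quaternionic upper bounds

**Upper bound in Theorem 1(b).** Restrict all actions to $Q_8\subset G$. Every automorphism of $G$ fixes its unique involution $-1$. Every real representation of $Q_8$ on which $-1$ acts as $-I$ is a sum of copies of $V$. Thus $W\cong V^n$. If balancing failed in $\mathbb R^{n+4}$, Lemmas 4 and 5 would contradict Theorem 2. ∎

**Upper bound in Theorem 1(c).** The case $n=1$ is Simon's theorem. Let $n\ge2$ and $d=2n+2$. Choose a subgroup $C\subset G$ of odd prime order $p$, and use cohomology with coefficients in $\mathbb F_p$.

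Consider the bundles
$$S^{d-4}\to X_d\to V_3(\mathbb R^d),\qquad V_2(\mathbb R^{d-1})\to V_3(\mathbb R^d)\to S^{d-1}.$$
The space $V_2(\mathbb R^{d-1})$ is the unit tangent bundle of an even-dimensional sphere. It is therefore a mod $p$ homology sphere of dimension $2d-5=4n-1$. So for $0<i<4n-1$, only the fundamental classes of $S^{d-4}$ and $S^{d-1}$ can contribute to $H^i(X_d)$. A reflection of $\mathbb R^d$ negates both classes, and its action on $X_d$ commutes with $C$.

Let $Z$ be the join $X_d*C$. Since $\widetilde H^i(Z)=\widetilde H^{i-1}(X_d)\otimes\widetilde H^0(C)$, the reflection acts by $-1$ on $H^i(Z)$ for $0<i<4n$. In the Serre spectral sequence of $Z\to Z/C\to BC$, it acts by $+1$ on row zero and by $-1$ on rows $1,\dots,4n-1$. No nonzero differential can go from these rows to row zero. Therefore
$$H^{4n}(BC)\longrightarrow H^{4n}(Z/C)$$
is injective, and in particular nonzero.

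If balancing failed, Lemma 4 would give a null-homotopic $C$-map $X_d\to S(W)=S^{4n-1}$. It would extend over one cone on $X_d$, and hence equivariantly over $Z$. Since $C$ acts freely on $S(W)$, the displayed homomorphism would factor through $H^{4n}(S(W)/C)=0$. This is a contradiction. ∎

## 5. Equivariant maps for the lower bounds

**Proposition 9.**

*(i) There is a $K$-map $S(V^4)\to S(U)$.*

*(ii) For $G$ as in Theorem 1(c) and every $j\ge1$, there is a $G$-map $S(V^{2j})\to S(V^j\oplus U)$.*

*Proof.* We use the following standard result [CJ, Part II, §4]. A real vector bundle of rank $r$ over a finite complex of dimension less than $2(r-1)$ has a nowhere-zero section if its stable cohomotopy Euler class vanishes.

(i) Take $\Gamma=K$ in Section 3, so that $M$ is a point and $\partial\in\pi^0(Y_3)$. By (4) and Lemma 7,
$$\beta(\omega+3\partial)=12\nu\pm12\nu=0.$$
By (3), the class $\omega+3\partial$ extends over $Y_4$. It restricts to $\chi_0$ on $Y_0$, because $\partial\theta=0$.

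Let $P=S(V^4)/K=\mathbb HP^3$. The Euler class of the bundle over $P$ associated with $U$ is the restriction of $\chi_0$ to $P^{-U}$. It vanishes, since $P^{-U}\to Y_0\to Y_4$ is a cofibration sequence. The bundle has rank 9 and $\dim P=12<16$. So it has a nowhere-zero section, which gives the required map.

(ii) Let $P=S(V^{2j})/G$, and let $\chi$ be the Euler class of the bundle associated with $V^j\oplus U$. Every Sylow subgroup $H$ of $G$ is cyclic, so it fixes a nonzero vector of $A$. Thus $\chi$ vanishes on the cover $S(V^{2j})/H$.

Let $t_H\in\pi^0(P_+)$ be the transfer of $1$ for this cover. It has degree $[G:H]$, and the projection formula gives $t_H\chi=0$. Some integer combination $t$ of the classes $t_H$ has degree 1. Classes of degree zero on a connected finite complex are nilpotent, so $t$ is a unit. Hence $\chi=0$. The rank is $4j+9$ and $\dim P=8j-1$, so a nowhere-zero section exists. ∎

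## 6. From equivariant maps to measures

An equivariant map without zeros need not be the test map of any collection of measures. We construct suitable measures by perturbing the linear equations that define Simon's subfamily of partitions. Their densities will be quaternion-valued polynomials times a Gaussian. Gaussian counterexamples to other partition problems were found by Soberón [So] and Frick [F].

Throughout this section $G\subset K$ is finite and noncyclic. Integrals over $K$ use Haar probability measure. By Weierstrass approximation and averaging, every $K$-map from $S(V^N)$ to a representation is a uniform limit of $K$-equivariant polynomial maps.

### Realizable polynomials

The map $\Psi$ is the Gaussian convolution of a bounded function, so it equals its Taylor series everywhere. Write $\Psi=\sum_{r\ge1}\Psi_r$, with $\Psi_r$ homogeneous of degree $r$. Let $\mathcal R_d$ be the right $\mathbb H$-span of the polynomial maps
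$$\mathbb H^d\to\mathbb H,\qquad a\mapsto\Psi_r(a\cdot x)\qquad(r\ge1,\ x\in\mathbb R^d).$$

**Lemma 10.** *For each $E\in\mathcal R_d$ there is a mass distribution $\mu$ with $\int\psi(a\cdot x)\,d\mu(x)=E(a)$ for all $a\in X_d$. The coordinate functions $a_l$ belong to $\mathcal R_d$.*

*Proof.* In (2), set $b=0$, replace $x$ by $tx$, and differentiate $r$ times at $t=0$. This realizes $\Psi_r(a\cdot x)$ by a signed measure. Right $\mathbb H$-linear combinations of these measures realize all of $\mathcal R_d$. Since $\Psi(0)=0$, we may add a multiple of $\gamma_0$ to make the total mass equal to 1.

The linear map $\Psi_1$ commutes with left and right multiplication by $G$, hence by all of $\mathbb H$. It is therefore a real scalar. Its trace is $\mathbb E\langle\psi(\xi),\xi\rangle>0$, which proves the last assertion. ∎

Define the real-linear $K$-map
$$\lambda:\mathbb H^N\to\mathbb H^{4N},\qquad\lambda(z)=(z,z\mathbf i,z\mathbf j,z\mathbf k).$$
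Then $F_{\lambda(z)}=|z|^2I$, so $Q\circ\lambda=0$. Put $\mathcal S_N=\{E\circ\lambda:E\in\mathcal R_{4N}\}$. This is the right $\mathbb H$-span of the maps $z\mapsto\Psi_r(z\cdot x)$, where now $x\in\mathbb H^N$ and $z\cdot x=\sum z_lx_l$.

**Lemma 11.** *The space $\mathcal S_N$ contains every $K$-equivariant polynomial map $V^N\to V$.*

*Proof.* The quaternion $\kappa=\int_K\psi(c)\bar c\,dc$ commutes with $G$ and has positive real part. It is therefore a positive real number. A change of variable gives $\int_K\psi(vc)\bar c\,dc=\kappa v/|v|$ for $v\ne0$. Using $|w|^{-1}=\sqrt{2/\pi}\int_0^\infty e^{-t^2|w|^2/2}dt$, we obtain
$$\int_K\Psi(vc)\bar c\,dc=\kappa\,\mathbb E\frac{v+\xi}{|v+\xi|}
=\kappa\sqrt{\frac2\pi}\;v\int_0^\infty\frac{1}{(1+t^2)^3}\exp\!\Big(-\frac{t^2|v|^2}{2(1+t^2)}\Big)dt.$$
Expanding the exponential shows that $\int_K\Psi_{2s+1}(vc)\bar c\,dc$ is a nonzero real multiple of $|v|^{2s}v$, for every $s\ge0$. Each homogeneous part of $\mathcal S_N$ is finite-dimensional, and hence closed under such integrals. So $\mathcal S_N$ contains all the maps
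$$z\mapsto|z\cdot x|^{2s}(z\cdot x).$$

Every polynomial map $f:\mathbb H^N\to\mathbb H$ is a sum of terms $(\operatorname{Re}(z\cdot x))^r c$ with $x\in\mathbb H^N$ and $c\in\mathbb H$. If $f$ is equivariant, then $f(z)=\int_K\bar qf(qz)\,dq$. Finally,
$$\int_K\bar q\,(\operatorname{Re}(qv))^r\,dq=|v|^{r-1}v\int_K(\operatorname{Re}q)^{r+1}dq.$$
This vanishes for even $r$. For odd $r$ it has the form just obtained. ∎

### The perturbation

**Proposition 12.** *Let $1\le j\le N$. Suppose that $f_1:S(V^N)\to V^{N-j}$ has components in $\mathcal S_N$, that $f_2:S(V^N)\to U$ is a $K$-map, and that $f_1$ and $f_2$ have no common zero. Then*
$$D(G,n)\ge n+j\qquad\text{for all }n\ge4N-j+1.$$

*Proof.* By approximation, we may assume that $f_2$ is a $K$-equivariant polynomial map. Let the operator $f_2(z)$ act entrywise on tuples of quaternions, and set
$$E(z)=f_2(z)\lambda(z)-\lambda\big(f_2(z)z\big)\in\mathbb H^{4N}.$$
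This is a $K$-equivariant polynomial map whose first $N$ components vanish. By Lemma 11 and the hypothesis on $f_1$, there are maps $\widetilde E$ and $\widetilde f_1$ with components in $\mathcal R_{4N}$ such that $\widetilde E\circ\lambda=E$ and $\widetilde f_1\circ\lambda=f_1$. We take the first $N$ components of $\widetilde E$ to be zero.

For $a\in\mathbb H^{4N}$, let $z$ denote its first $N$ entries. Consider the system
$$a-\lambda(z)-\varepsilon\widetilde E(a)=0,\qquad\widetilde f_1(a)=0.\tag{5}$$
The first $N$ equations are trivial. There remain $4N-j$ quaternionic equations, each with left side in $\mathcal R_{4N}$.

We claim that (5) has no solution in $X_{4N}$ for small $\varepsilon>0$. Otherwise, by compactness, solutions $a_\varepsilon$ converge along a sequence $\varepsilon\to0$. The limit has the form $\lambda(z_0)$, with $|z_0|=1$ and $f_1(z_0)=0$. The quadratic map $Q$ vanishes both at $\lambda(z_\varepsilon)$ and at $a_\varepsilon=\lambda(z_\varepsilon)+\varepsilon\widetilde E(a_\varepsilon)$. Subtracting, dividing by $\varepsilon$ and passing to the limit gives
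$$dQ_{\lambda(z_0)}\big(E(z_0)\big)=0.$$

Put $B=f_2(z_0)$, a traceless symmetric operator. Since $Q\circ\lambda=0$, we have $dQ_{\lambda(z_0)}(\lambda(Bz_0))=0$. Since $F_{(I+tB)\lambda(z_0)}=(I+tB)^2$, we have $dQ_{\lambda(z_0)}(B\lambda(z_0))=2B$. Therefore $B=0$, and $z_0$ is a common zero of $f_1$ and $f_2$. This contradiction proves the claim.

Fix such an $\varepsilon$, and let $d=n+j-1\ge4N$. Adjoin to (5) the equations $a_l=0$ for $4N<l\le d$. We obtain $d-j=n-1$ elements of $\mathcal R_d$ with no common zero on $X_d$. Realize them by mass distributions using Lemma 10, and take $\gamma_0$ as the $n$th distribution.

By Lemma 6, a partition balancing $\gamma_0$ has $b=0$. It then cannot balance all the other distributions. Hence $D(G,n)>d$. ∎

**Lower bounds in Theorem 1(b).** Lemma 6 gives $D(G,n)\ge n+3$. Now apply Proposition 12 with $N=j=4$, taking $f_2$ from Proposition 9(i). Here $f_1$ has no components. We obtain $D(G,n)\ge n+4$ for all $n\ge13$. ∎

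**Lower bound in Theorem 1(c).** Proposition 9(ii) provides only a $G$-map. We convert it to a $K$-map by adding coordinates.

Consider the polynomial equations in $(q,v)\in\mathbb H^2$,
$$\Psi_r(qvc)=q\Psi_r(vc)\qquad(r\ge1,\ c\in\mathbb H).$$
If they all hold for some $q\in K$ and $v\ne0$, then $\Psi(qw)=q\Psi(w)$ for every $w$. Letting $w$ tend to infinity along a generic ray gives $\psi(qw)=q\psi(w)$, so $q\in G$.

By Hilbert's basis theorem, finitely many of these equations have the same solution set. Thus there are maps $p_1,\dots,p_L$, each of the form $v\mapsto\Psi_r(vc)$, such that for $q\in K$ and $v\ne0$,
$$p_s(qv)=q\,p_s(v)\ \text{ for all }s\quad\Longleftrightarrow\quad q\in G.\tag{6}$$
The number $L$ depends only on $G$.

Fix $j\ge1$ and put $N=2j(L+1)$. Write the coordinates of $V^N$ as $z_l$ and $w_{ls}$, where $1\le l\le2j$ and $1\le s\le L$. Let
$$Z=\{(z,w)\in S(V^N):w_{ls}=p_s(z_l)\text{ for all }l,s\}.$$
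This set is compact and $G$-invariant. On it $z\ne0$, because $p_s(0)=0$. By (6), the set $qZ$ meets $Z$ only when $q\in G$. Thus $K\times_GZ\to KZ$ is a homeomorphism.

Let $f$ be the map of Proposition 9(ii). The $G$-map $(z,w)\mapsto f(z/|z|)$ on $Z$ extends to a $K$-map on $KZ$. By Tietze's theorem and averaging, it extends further to a $K$-map $S(V^N)\to V^j\oplus U$. Approximate this by a $K$-equivariant polynomial map $(f',f_2)$ with no zero on $Z$, and put
$$f_1=\big((w_{ls}-p_s(z_l))_{l,s},\ f'\big).$$
This map has $2jL+j=N-j$ components. They all lie in $\mathcal S_N$, by Lemma 11 and the form of the $p_s$. The maps $f_1$ and $f_2$ have no common zero.

Proposition 12 gives $D(G,n)\ge n+j$ whenever $n\ge(8L+7)j+1$. Together with Lemma 6, this yields
$$D(G,n)-n\ge\max\Big\{3,\Big\lfloor\frac{n-1}{8L+7}\Big\rfloor\Big\}\ge c_Gn$$
for some $c_G>0$. This completes the proof of Theorem 1. ∎

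## 7. Proof of Corollary 3

The two reductions are those of [S1].

(i) Apply Theorem 1(a) to $(p-1)/2$ copies of each measure, with the automorphisms $g\mapsto g^r$ for $1\le r\le(p-1)/2$. The measures are real, so the conjugate Fourier coefficients vanish as well. Hence each function $g\mapsto\mu_i(P_g)$ is constant.

For optimality we adapt [S2, Proposition 4.1]. Let $d=n(p-1)/2$. If $d=1$ there are no such fans, so assume $d\ge2$. Divide $d$ affinely independent points of $\mathbb R^d$ into $n$ groups of size $(p-1)/2$. Let $\mu_i$ be uniform on the $\varepsilon$-balls about the points of the $i$th group.

Each ball carries more than $2/p$ of its measure. In an equipartition it therefore meets at least three sectors, so its center lies within $O(\varepsilon)$ of the axis. If equipartitions existed for all $\varepsilon$, a limit of their axes would be a $(d-2)$-flat through $d$ affinely independent points. This is impossible.

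(ii) For each $i$ and each representative $g$ of a coset $gQ_8$, use the test function
$$\sum_{h\in Q_8}h^{-1}\mu_i\big(P_{gh}(a,b)\big).$$
Since $P_g(ha,hb)=P_{gh}(a,b)$, these functions form a $Q_8$-map to $V^{n|G|/8}$. As $b\to+\infty$ along the real axis, the map tends to a nonzero constant, as in Lemma 4. By Lemma 5 and Theorem 2 it has a zero when $d=n|G|/8+4$. Larger dimensions follow by projection.

The group $Q_8$ consists of a real basis of $\mathbb H$ and its negatives. Since the measures are real, at this zero we have $\mu_i(P_{gh})=\mu_i(P_{-gh})$ for all $i$, $g$ and $h$. ∎

## References

[AM] A. Adem and R. J. Milgram, *Cohomology of Finite Groups*, 2nd ed., Springer, 2004.

[CJ] M. C. Crabb and I. M. James, *Fibrewise Homotopy Theory*, Springer, 1998.

[F] F. Frick, *Counterexamples to the Ramos conjecture for two hyperplanes*, arXiv:2609.26723.

[HLSX] M. J. Hopkins, J. Lin, X. D. Shi and Z. Xu, *Intersection forms of spin 4-manifolds and the Pin(2)-equivariant Mahowald invariant*, arXiv:1812.04052.

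[M] O. R. Musin, *Borsuk–Ulam type theorem for Stiefel manifolds and orthogonal mass partitions*, arXiv:2603.18550.

[Sc] P. Schnider, *Equipartitions with wedges and cones*, arXiv:1910.13352.

[S1] S. Simon, *Equivariant equipartitions: Ham sandwich theorems for finite subgroups of spheres*, arXiv:1109.0721.

[S2] S. Simon, *Measure equipartitions via finite Fourier analysis*, arXiv:1403.7094.

[So] P. Soberón, *Four hyperplanes do not always equipartition a mass in $\mathbb R^4$*, arXiv:2608.23312.

[T] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton University Press, 1962.

[tD] T. tom Dieck, *Transformation Groups*, de Gruyter, 1987.
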